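# Finite-range scaling through the spinodal in an Ising model with long-range interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct the analytically continued free energy of the $N\times\infty$ quasi-one-dimensional Ising model at finite interaction range, without assuming a droplet picture. It is given by one eigenvalue of the transfer operator on a complex magnetization contour, and the equilibrium free energy of the spin system determines it up to exponentially small terms. At every subcritical temperature we prove $N^{-6/5}$ scaling in a window containing the spinodal. The scaling function is the lowest resonance of the cubic oscillator. Its imaginary part does not vanish at the spinodal, and the droplet and mean-field formulas are its two tails. At fixed fields in an interval adjoining the spinodal, we prove that the imaginary part decays exponentially in $N$ at a rate set by the exact nucleation barrier of the lattice model. We also obtain the prefactor for nondegenerate droplets and the first correction to the barrier.

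## I. INTRODUCTION

Langer [1] proposed that a metastable phase is described by a complex continuation of the equilibrium free energy, with an imaginary part governed by the critical droplet. Newman and Schulman conjectured that this continuation can be found from transfer-matrix eigenvalues [2], and they worked out the complex free energy of the Curie-Weiss model [3]. For finite interaction range the continuation itself is delicate. In two or more dimensions, no exact continuation through the transition point exists at low temperature [4,5]. Near the classical spinodal of a long-range model, Klein and Unger [6] evaluated the droplet contribution in a $\phi^3$ field theory. The same theory links the spinodal to the Yang-Lee edge [7], and complex partition-function zeros near the spinodal were studied in Ref. [8].

Gorman, Rikvold, and Novotny (GRN) [9] tested these ideas in the quasi-one-dimensional Ising (Q1DI) model [10]. Assuming noninteracting droplets, they derived a scaling form for the imaginary free energy, with exponent $-6/5$ and a scaling function that vanishes at the spinodal. They also computed the constrained-transfer-matrix (CTM) free energy [11]. Its imaginary part reproduced the droplet exponent numerically over most of the metastable region. At the spinodal, however, they found exponents between $-0.8$ and $-1$, and they left the discrepancy unexplained.

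In the present work we give a different transfer-operator construction, which can be controlled through the spinodal. We prove three results.

1. The construction continues the equilibrium free energy of the spin system with error $e^{-cN}$. Any other bounded continuation of that accuracy has the same imaginary part near the spinodal, to leading order [Eqs. (16) and (17)].
2. The continuation obeys $N^{-6/5}$ scaling through the spinodal, with an explicit scaling function that corrects the one in Ref. [9] [Eqs. (18) and (19)].
3. At fixed field near the spinodal, its imaginary part is $e^{-\beta N[\Delta+o(1)]}$, where $\Delta$ is the exact barrier of the discrete chain [Eq. (27)].

Several tools are borrowed. Complex contours are the standard way to expose quantum resonances [12]. Disertori and Sodin [13] analyzed rotated transfer operators at a nondegenerate saddle, whereas our saddle degenerates. The spectral theory of the cubic oscillator is taken from Refs. [14–17]. The droplet argument adapts Nehari's constraint [18], the second-order error estimate of tunneling theory [19], and the convexity of a Dirichlet form in the squared amplitude [20].

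Section II defines the model, and Sec. III introduces the contour operator and determines its spectrum. Section IV identifies one eigenvalue with the continued free energy. Section V derives the scaling results, and Sec. VI discusses their scope.

## II. THE Q1DI MODEL

Each layer contains $N$ Ising spins and has magnetization density $\phi_i$. Up to a constant, the Hamiltonian is
$$
\mathcal H=-N\sum_i\left(J\phi_i\phi_{i+1}+\tfrac12J'\phi_i^2+H\phi_i\right).\tag{1}
$$
We fix $J>0$, $\beta_c^{-1}=2J+J'>0$, and $\beta>\beta_c$. The Curie-Weiss free energy is
$$
f(z)=-\frac{z^2}{2\beta_c}-Hz+\frac{s(z)}\beta,\qquad s(z)=\frac{1+z}2\ln\frac{1+z}2+\frac{1-z}2\ln\frac{1-z}2 .\tag{2}
$$

Let $\Omega(z)$ be the binomial multiplicity of a layer, continued by Gamma functions to the strip $|{\rm Re}\,z|<1$. Define
$$
T(z,z')=e^{-W(z)/2}\sqrt{\frac{\beta NJ}{2\pi}}\,e^{-\beta NJ(z-z')^2/2}\,e^{-W(z')/2},\tag{3}
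$$
where $e^{-W(z)}=(\pi N/2\beta J)^{1/2}\,\Omega(z)\exp[\beta N(z^2/2\beta_c+Hz)]$. The symmetry-reduced transfer matrix of the spin system is exactly $(2/N)T(\phi,\phi')$, on a lattice of spacing $2/N$. Its largest eigenvalue gives the equilibrium free-energy density $f_N(H)$. By Stirling's formula, uniformly on compact subsets of the strip,
$$
W(z)=\beta Nf(z)+\tfrac12\ln[\beta J(1-z^2)]+O(N^{-1}).\tag{4}
$$

We follow the phase of negative magnetization. Its spinodal lies at $m_s=-(1-\beta_c/\beta)^{1/2}$ and $H_s=-m_s/\beta_c+\beta^{-1}\tanh^{-1}m_s>0$. With $\mu=H_s-H$,
$$
f(m_s+v)=f(m_s)+\mu v-\tfrac13Av^3+\tfrac14Bv^4+O(v^5),\tag{5}
$$
where $A=\beta\beta_c^{-2}|m_s|$ and $B=\beta^2\beta_c^{-3}(4/3-\beta_c/\beta)$. In the notation of Ref. [9], $\mu=-\lambda$, $A=|\alpha|$, and $B=\epsilon$.

Let $m=m(H)$ be the stationary point of $f$ that describes this phase. Near the spinodal, $m=m_s-(\mu/A)^{1/2}+O(\mu)$. We use the scaling variables
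$$
\varepsilon_N=(2J)^{-3/5}(A/3)^{2/5}(\beta N)^{-1/5},\qquad \zeta=(2J)^{2/5}(3/A)^{3/5}(\beta N)^{4/5}\mu .\tag{6}
$$
The letters $c$ and $C$ denote positive constants independent of $N$.

## III. THE CONTOUR-TRANSFER-OPERATOR METHOD

Fix $H_0>0$ and a small $\delta<|m_s|/2$. Choose a real number $a$ with $-1<a<\min\{m(-H_0),m_s-\delta\}$, and set $b=m_s+\delta e^{i\pi/5}$. For a polygonal path $\Gamma$ from $a$ to $b$ in the strip, define
$$
(\mathbf Tu)(z)=\int_\Gamma T(z,z')u(z')\,dz'.\tag{7}
$$
This operator is symmetric for the bilinear form $(u,v)=\int_\Gamma uv\,dz$. By Cauchy's theorem, the traces of its powers do not depend on $\Gamma$. Its nonzero eigenvalues and their multiplicities therefore depend only on the endpoints, and its Fredholm determinant is analytic in $H$.

The field will range over a domain $D$ that is independent of $N$. It is the union of the sector
$$
0<|\mu|<\mu_0,\qquad -7\pi/6<\arg\mu<\theta_0\tag{8}
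$$
and a thin complex neighborhood of the real interval $-H_0\le H\le H_s-\mu_0/2$. Here $\mu_0$ is small, and $\theta_0\in(0,\pi/6)$ is fixed in Sec. IV. Fields beyond the spinodal have $\arg\mu=-\pi$.

### A. Choice of contour

All segments of our contours make angles with the real axis that stay below $\pi/4$. Hence ${\rm Re}(z-z')^2\ge c|z-z'|^2$, and the Gaussian factor in Eq. (3) has bounded norm by Schur's test.

This gives a *deletion estimate*. Suppose that ${\rm Re}[W(z)-W(z_0)]$ is bounded below on $\Gamma$ and exceeds $K$ on part of $\Gamma$. Deleting that part changes $e^{W(z_0)}\mathbf T$ by $O(e^{-K/2})$ in norm.

To obtain uniform statements, consider any sequence $(N,H)$ with $N\to\infty$ and $H\in\overline D$. Along a subsequence, one of the following holds:

- (i) $\zeta$ converges;
- (ii) $|\zeta|\to\infty$, $\mu\to0$, and $\arg\mu$ converges;
- (iii) $H$ converges to a point other than $H_s$.

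Set $\varepsilon=\varepsilon_N$ in case (i) and $\varepsilon=|\mu|^{1/4}$ otherwise, and put $\ell=(2\beta NJ\varepsilon)^{-1/2}$. Take $z_0=m_s-\ell e^{-i\pi/3}$ in case (i), and $z_0=m(H)$ otherwise. In the sector (8), Eq. (5) gives
$$
|f'(z_0)|\le CN^{-4/5},\qquad |f''(z_0)|\le C\varepsilon^2,\qquad {\rm Re}[e^{i\pi/3}f''(z_0)]\ge c\varepsilon^2,
$$
together with $f'''(z_0)=-2A+O(\varepsilon^2)$.

For small fixed $\eta$, let $\Gamma$ join the points
$$
a,\quad m_s-\delta,\quad z_0-\eta\varepsilon e^{i\pi/6},\quad z_0+\eta\varepsilon e^{i\pi/6},\quad b .
$$
Write $w=z-z_0$, and let $\sigma$ be the distance along $\Gamma$ from the central segment. On that segment $w^3$ is purely imaginary. On the two adjacent segments, $\arg w$ turns by an angle of order $\sigma/|w|$, in the direction that gives ${\rm Re}(-w^3)\ge c\sigma|w|^2$.

The quadratic term contributes at least $c\varepsilon^2|w|^2-C\varepsilon^2\sigma|w|$, and the remainder is $O(\varepsilon^2|w|^3+|w|^4)$. Since $|w|\le\eta\varepsilon+\sigma$, taking $\delta$, $\eta$, and then $\mu_0$ small yields
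$$
{\rm Re}[f(z)-f(z_0)]\ge c(\varepsilon^2+\sigma)|w|^2-CN^{-4/5}|w|\tag{9}
$$
on these three segments. On $[a,m_s-\delta]$ the left side is at least $c\delta^3$.

For real $H\le H_s-\mu_0/2$ we use instead the path through $a$, $m_s$, and $b$. The function $f$ is convex on the first segment, and ${\rm Re}f$ increases along the second. Thus ${\rm Re}f$ has a single nondegenerate minimum, at $m(H)$. For nearby complex $H$, a small displacement puts a horizontal segment through $m(H)$ and preserves this property. What follows then applies with the angle $\pi/6$ replaced by zero.

Delete everything outside the central segment, and put $z=z_0+e^{i\pi/6}\ell y$. We obtain
$$
e^{W(z_0)}\mathbf T=\mathsf S+O(e^{-cN\varepsilon^4}),\qquad \mathsf S=\mathsf M\mathsf G\mathsf M,\qquad \mathsf G=\exp(\varepsilon\gamma\,\partial_y^2),\tag{10}
$$
where $\gamma=e^{-i\pi/3}$. The operator $\mathsf M$ multiplies by $e^{-\varepsilon q/2}$ on the central segment and by zero elsewhere, with $q(y)=[W(z)-W(z_0)]/\varepsilon$. The error is $o(\varepsilon)$, because $\varepsilon\ge cN^{-1/5}$.

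In the variable $y$, the length of the segment tends to infinity. Equation (9) gives ${\rm Re}\,q\ge cy^2-C$, and $q$ converges locally with all derivatives to a polynomial $q_\infty$. The logarithm in Eq. (4) contributes only $O(N^{-1/5}|y|)$.

In cases (ii) and (iii), $q_\infty$ is quadratic. In case (i) it equals $\zeta x-x^3$, up to a constant, on the line $x=-e^{-i\pi/3}+e^{i\pi/6}y$.

### B. Convergence of the spectrum

Suppose first that $\varepsilon\to0$. We show that $\mathsf A=(1-\mathsf S)/\varepsilon$ converges in the norm-resolvent sense to $h=-\gamma\partial_y^2+q_\infty$.

After adding a constant to $q$, we may assume ${\rm Re}\,q\ge1+cy^2$. Then $\|\mathsf S\|\le e^{-\varepsilon}$, so $\mathsf A^{-1}$ is uniformly bounded. The sectorial operator $h$ has a compact inverse.

Let $\mathsf Au=p$ with $p$ bounded in $L^2$. Since $\mathsf M$ and $\mathsf G$ are contractions,
$$
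\left(\|u\|^2-\|\mathsf Mu\|^2\right)+\left(\|\mathsf Mu\|^2-\|\mathsf{GM}u\|^2\right)\le\|u\|^2-\|\mathsf Su\|^2\le2\varepsilon\|u\|\,\|p\| .
$$
In terms of the Fourier variable $k$, this implies
$$
\int\min(y^2,\varepsilon^{-1})|u|^2dy+\int\min(k^2,\varepsilon^{-1})|\widehat{\mathsf Mu}|^2dk\le C.\tag{11}
$$
Thus $\mathsf Mu$ is tight in both position and momentum, and $u-\mathsf Mu\to0$. The sequence $u$ is therefore precompact in $L^2$.

For smooth, compactly supported $\varphi$ we have $\mathsf A\varphi\to h\varphi$. If $p$ converges weakly to $p_\infty$, every limit point of $u$ consequently solves $hu=p_\infty$. It follows that $(\mathsf A^{-1}-h^{-1})p\to0$ for every bounded sequence $p$, which is norm convergence. Isolated eigenvalues converge with their algebraic multiplicities, and the $o(\varepsilon)$ error in Eq. (10) does not affect this conclusion.

In case (iii), $\mathsf M$ converges uniformly, so $\mathsf S$ converges in norm to a Gaussian kernel. Its eigenvalues are $e^{-(j+1/2)\omega}$, $j=0,1,\ldots$ [13], where
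$$
\cosh\omega=1+f''(m)/2J,\qquad {\rm Re}\,\omega>0 .\tag{12}
$$
Case (ii) gives the small-$\omega$ limit of the same spectrum, and ${\rm Re}\,\omega\ge c|\omega|$ throughout.

The sequence was arbitrary. Hence, for each small $\eta_1>0$, there is an $R$ with the following property. For $H\in D$, $|\zeta|\ge R$, and large $N$, the disk
$$
\left|\Lambda\,e^{W(m)+\omega/2}-1\right|<\eta_1|\omega|\tag{13}
$$
contains exactly one eigenvalue $\Lambda$ of $\mathbf T$, and this eigenvalue is simple.

### C. The cubic oscillator

In case (i) the limit is the operator
$$
h(\zeta)=-\frac{d^2}{dx^2}+\zeta x-x^3,\tag{14}
$$
with decay in the Stokes sectors centered on $\arg x=\pi$ and $\arg x=\pi/5$. The two ends of our line lie in these sectors.

We use the following results of Grecchi and Martinez [15] on $-d^2/dt^2+t^2+i\sqrt g\,t^3$. For $|\arg g|<\pi$, the spectrum consists of simple eigenvalues $E_j(g)$, analytic in $g$, with $E_j\to2j+1$ as $g\to0$ (see also Ref. [14]). They are real for $g>0$ and have finite limits on the cut. The $j$th eigenfunction has exactly $j$ zeros in ${\rm Im}\,t<0$.

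Shifting $x$ by $-(\zeta/3)^{1/2}$ and rescaling shows that
$$
e(\zeta)=-2(\zeta/3)^{3/2}+(3\zeta)^{1/4}E_0(g),\qquad g=e^{-i\pi}(3\zeta)^{-5/4},\tag{15}
$$
is a simple eigenvalue of $h(\zeta)$ for $-8\pi/5<\arg\zeta<0$. We also need simplicity at $\zeta=0$ and for $\zeta>0$.

At $\zeta=0$, a rotation turns $h$ into $e^{-i\pi/5}(-d^2/dt^2+it^3)$. The operator in parentheses has positive, algebraically simple eigenvalues [17]. The real levels $E_j(g)$ retain their order as $g\to+\infty$. Therefore $e(0)=e^{-i\pi/5}E_*$, where $E_*\approx1.15627$ is the lowest of these eigenvalues [21].

For real $\zeta$, any eigenfunction $\psi$ of $h(\zeta)$, with eigenvalue $e$, satisfies
$$
{\rm Im}[\bar\psi(x)\psi'(x)]=-{\rm Im}\,e\int_{-\infty}^x|\psi|^2 .
$$
The boundary condition makes $\psi$ an outgoing wave, so the left side has a positive limit at $+\infty$. Hence ${\rm Im}\,e<0$, and $\psi$ has no real zero.

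Sibuya's asymptotics [16] exclude distant zeros in the closed half-plane where the zeros are counted. Their number is therefore preserved as $\arg\zeta\to0^-$. Eigenspaces are one-dimensional, so different branches must have different limits, and each limit is simple.

Thus $e(\zeta)$ is simple and analytic in a neighborhood of the closed sector $-7\pi/6\le\arg\zeta\le0$, including its vertex.

## IV. ANALYTIC CONTINUATION OF $F$

For $|\zeta|\ge R$, let $\Lambda_N(H)$ be the eigenvalue in the disk (13). Choose $\theta_0$ so small that $e(\zeta)$ remains simple for $|\zeta|\le2R$ and $-7\pi/6\le\arg\zeta\le\theta_0$. In that region, let $\Lambda_N$ be the eigenvalue associated with $e(\zeta)$ by Sec. III B.

For large $R$ the two choices agree on their overlap, since $E_0(g)\to1$ in Eq. (15). Consequently
$$
\tilde f_N(H)=-(\beta N)^{-1}\ln\Lambda_N(H)
$$
is analytic and uniformly bounded in $D$, with the logarithm fixed by $\tilde f_N\to f(m)$. It is also analytic at $H_s$.

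We next compare $\tilde f_N$ with the spin system. Let $I$ be a closed interval of positive length in $(-H_0,0)$, and let $H\in I$. Then $m(H)$ is the unique global minimum of $f$. By the deletion estimate, both $\mathbf T$ and the spin matrix can be restricted to a fixed small real interval $K$ around $m$, with relative error $e^{-cN}$. We put the ends of $K$ midway between lattice points.

Factor the Gaussian in Eq. (3) into two Gaussians $G_z$ of half the variance. The restricted operators then have the same nonzero spectra as
$$
\int_K G_z\otimes G_z\,e^{-W(z)}dz\qquad\text{and}\qquad \frac2N\sum_{\phi\in K}G_\phi\otimes G_\phi\,e^{-W(\phi)} .
$$
Both are self-adjoint on $L^2(\mathbb R)$.

By the cotangent summation formula, their difference is an integral around the rectangle $K\times[-y,y]$, with a weight $O(e^{-\pi N|{\rm Im}\,z|})$. Moving $z$ off the real axis increases the norm of the integrand by at most $Ce^{CN({\rm Im}\,z)^2}$. For small fixed $y$, the horizontal sides therefore contribute $e^{-cN}$. The vertical sides do so as well, because $f>f(m)$ at the ends of $K$. The min-max principle gives
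$$
\tilde f_N(H)=f_N(H)+O(e^{-cN}),\qquad H\in I .\tag{16}
$$

When $J'\le0$, the comparison extends to every fixed $H\in[0,H_s)$. Indeed,
$$
\tfrac12J(\phi-m)^2+\tfrac12[f(\phi)-f(m)]=-\tfrac14J'(\phi-m)^2+\frac{s(\phi)-s(m)-s'(m)(\phi-m)}{2\beta}\ge c(\phi-m)^2 .
$$
Hence the matrix elements connecting a small $K$ to its complement are exponentially small relative to $\Lambda_N$. The spin matrix then has an eigenvalue $\Lambda_N[1+O(e^{-cN})]$. This establishes the metastable eigenvalue branch seen in Refs. [9,10].

Finally, the continuation does not depend on our construction. Let $\hat f_N$ be any uniformly bounded sequence of analytic functions on $D$ that satisfies Eq. (16). The two-constants theorem [22] bounds $|\hat f_N-\tilde f_N|$ by $Ce^{-cN\varpi}$, where $\varpi$ is the harmonic measure of $I$ in $D\setminus I$.

The sector (8) has opening $\Theta>7\pi/6$. Mapping it to a half-disk and applying Hopf's lemma gives $\varpi\ge c|\mu|^{\pi/\Theta}$ on its interior rays. Therefore, for real $\mu$ with $0<|\mu|<\mu_0/2$,
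$$
|\hat f_N-\tilde f_N|\le C\exp\left(-cN|\mu|^{6/7}\right).\tag{17}
$$

At fixed $\zeta\ne0$ this bound is $C\exp(-cN^{11/35})$. At small fixed $\mu>0$ it is far below the droplet term, whose exponent is of order $N\mu^{5/4}$. The imaginary parts obtained below are thus properties of the spin system. Reflecting $D$ in the real axis changes their sign.

## V. FINITE-RANGE-SCALING RESULTS

### A. The spinodal window

Section III gives $\Lambda_Ne^{W(m_s)}=1-\varepsilon_N[e(\zeta)+o(1)]$. We use Eq. (4) and $1-m_s^2=\beta_c/\beta$. Uniformly for $\zeta$ in bounded real intervals, the result is
$$
\boxed{\;\tilde f_N(H)=f(m_s)+\frac{\ln(\beta_cJ)}{2\beta N}+\frac{(A/3)^{2/5}}{(2J)^{3/5}(\beta N)^{6/5}}\,[e(\zeta)+o(1)]\;}\tag{18}
$$
where $f(m_s)$ is evaluated at the field $H$. The scaling function is analytic on the whole real axis, and its imaginary part is strictly negative there. In particular,
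$$
|{\rm Im}\tilde f_N(H_s)|\sim E_*\sin\frac\pi5\;\frac{(A/3)^{2/5}}{(2J)^{3/5}(\beta N)^{6/5}},\qquad E_*\sin\frac\pi5\approx0.6796 .\tag{19}
$$

Equation (15) and the known WKB width of the cubic resonance [23] give the tails
$$
-{\rm Im}\,e(\zeta)\sim\begin{cases}4\pi^{-1/2}(3\zeta)^{7/8}\exp[-\tfrac8{15}(3\zeta)^{5/4}],&\zeta\to+\infty,\\[2pt] 2(|\zeta|/3)^{3/2},&\zeta\to-\infty .\end{cases}\tag{20}
$$
Substituting Eq. (6) reproduces both branches of the GRN scaling function, including their constants. The zero and the cusp of that function arise from using the tails at $\zeta=0$.

Beyond the window, at fixed $-\mu_0<\mu<0$, Eq. (13) gives the Curie-Weiss continuation $\tilde f_N=f(m)+O(N^{-1})$.

### B. Fixed fields inside the spinodal

Now fix a sufficiently small $\mu>0$, and let $N\to\infty$. Constants may depend on $\mu$, except those multiplying $\delta^3$. Measure the magnetization from $m$, and write
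$$
U(x)=f(m+x)-f(m),\qquad F[x]=\sum_j\left[\tfrac12J(x_{j+1}-x_j)^2+U(x_j)\right].
$$
The *barrier* $\Delta$ is the lowest level of $F$ that must be reached along a continuous path in $\ell^2(\mathbb Z)$ from $x=0$ to a configuration with $F<0$.

Set $r=(\mu/A)^{1/2}$ and $\xi=(J/2Ar)^{1/2}$. As $\mu\to0$,
$$
U(3rX)=9Ar^3\,[X^2-X^3+O(r)].
$$
The continuum droplet is $3r\,{\rm sech}^2(j/2\xi)$, with free energy
$$
\Delta_0=\tfrac{48}5A\xi r^3=\tfrac{24}5\sqrt{2J}\,A^{-3/4}\mu^{5/4}
$$
[6,9]. We work in the window $a-m\le x_j\le{\rm Re}\,b-m$ and introduce the level $x_c=9r/5$. For $x\le x_c$, the potential $U$ increases away from its minimum at zero, and $U'(x_c)>0$.

**The ridge.** Call the set of layers with $x_j>x_c$ the core. A configuration with a nonempty core can be written as $x=\bar x+t\nu$, where $\bar x_j=\min(x_j,x_c)$ and $\nu\ge0$ is a unit vector supported on the core.

The function $\chi(t)=F[\bar x+t\nu]$ satisfies
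$$
\chi'(0)\ge U'(x_c)>0,\qquad \chi'''(t)\le-\kappa,\qquad \kappa=A\sum_j\nu_j^3 .
$$
Hence $\chi'$ has at most one zero $t_*$ in the window; we put $t_*=\infty$ if it has none. The zero is bounded away from the origin. Concavity gives $\chi''(t_*)\le-\chi'(0)/t_*$, so $t_*$ is locally Lipschitz in $(\bar x,\nu)$. We call the hypersurface $t=t_*$ the *ridge*.

Define $Q(t)=\chi(t)-\frac32(t-t_*)_+^2\chi''(t)$. For $t\le t_*$, concavity of $\chi'$ gives $\chi(t)\ge\chi(0)+\kappa t^3/12$. For $t>t_*$, Taylor's formula gives
$$
Q(t)\ge\chi(t_*)+(t-t_*)^2|\chi''(t)|,\qquad |\chi''(t)|\ge|\chi''(t_*)|+\kappa(t-t_*).\tag{21}
$$
Treating $t_*\ge t/2$ and $t_*<t/2$ separately, we find in all cases
$$
Q(t)\ge F[\bar x]+\frac A{96}\sum_j(x_j-x_c)_+^3 .\tag{22}
$$
In particular, $Q\ge c\delta^3\gg\Delta_0$ whenever a layer lies at either edge of the window.

A path from zero to $F<0$ must therefore cross the ridge or reach the level $c\delta^3$. Conversely, take a ridge point with $F\ll\delta^3$. It is the highest point of the path that goes straight from $0$ to $\bar x$ and then follows $\nu$. Since $\chi'''\le-\kappa$, this path reaches $F<0$ within the window. Taking the path through the sampled continuum droplet shows that $\Delta\le\Delta_0[1+o(1)]$ as $\mu\to0$. It also shows that $\Delta$ is the infimum of $F$ on the ridge.

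For lower bounds we use
$$
\tfrac12J(x-x')^2+\tfrac12[U(x)+U(x')]\ge|x-x'|\sqrt{J[U(x)+U(x')]},
$$
valid where $U\ge0$. If $F=O(\Delta_0)$ and $U\ge0$ in all layers, the steps are $O(r^{5/4})=o(r)$. The right side then sums to a Riemann approximation of $\int\sqrt{2JU}\,dx$. A path to $F<0$ must raise some layer to the positive zero of $U$, so $\Delta=\Delta_0[1+o(1)]$.

Let $d(x)$ be the least cost of a half-infinite profile from zero to $x$ that stays at or below $x_c$, with half weight on its last layer. Write $d_c=d(x_c)$. The same estimate gives
$$
\frac{2d_c}{\Delta_0}\ge1-\frac{19}{10}\left(\frac25\right)^{3/2}-o(1)=0.519\ldots-o(1).
$$
We can therefore choose $\eta>0$ with $4d_c-7\eta>\Delta$.

There is an integer $k$ such that every $k$-step profile in $[a-m,x_c]$ that ends at $x$ costs at least $d(x)-\eta$. The reason is that a long profile either passes close to zero or pays a fixed amount in every layer. A ridge configuration whose core has diameter at least $L=2k$ consequently costs at least $4d_c-2\eta>\Delta$.

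Minimizing sequences thus have bounded cores, and the infimum is attained after translation. A minimizer solves the Euler-Lagrange equation, since otherwise the path through it could be lowered near its unique highest point. These minimizers are the critical droplets.

**Reduction to a finite block.** Choose $\Gamma=\Gamma_0\cup\Gamma_1$, where $\Gamma_0$ is real and ends at $x_c$, and $\Gamma_1$ runs straight from there to the endpoint $b$.

For $y\ge0$,
$$
{\rm Im}\,s'(\phi+iy)=\tfrac12\left[\arctan\frac y{1+\phi}+\arctan\frac y{1-\phi}\right]\le y\,s''(\phi).
$$
Integration in $y$ gives
$$
{\rm Re}\,F[x+iy]\ge F_2(x,y):=F[x]-\tfrac12\,y\cdot F''[x]\,y .\tag{23}
$$

Along $\Gamma_1$, the single-layer term $U(x)-\frac12U''(x)y^2$ increases from $U(x_c)$ to at least $c\delta^3$. To check this, use the variable $X=3/5+\sigma e^{i\pi/5}$. Then
$$
\frac d{d\sigma}{\rm Re}(X^2-X^3)\approx0.097-0.494\sigma+0.927\sigma^2\ge c(1+\sigma^2),
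$$
and the corrections have relative size $O(\delta)$. The slope of $\Gamma_1$ is less than one, so replacing $x+iy$ by $\bar x$ cannot increase the real part of a bond term. Thus $F_2\ge F[\bar x]$ on $\Gamma$, and $F_2\ge c\delta^3$ if a layer lies at an endpoint.

Let $\mathbf T_0$ be the restriction of $\mathbf T$ to $\Gamma_0$. Denote its largest eigenvalue by $\Lambda_0$ and its positive normalized eigenfunction by $u$. Divide both operators by $\Lambda_0$. Then $\|\mathbf T-\mathbf T_0\|\le e^{-cN}$, and $\mathbf T_0$ has a gap of order one by Sec. III B.

Iterating $u=\mathbf T_0u$ and using the bound on $k$-step profiles, with arbitrarily small $\eta$, gives $u(x)\le e^{-\beta N[d(x)-o(1)]}$. Positivity and the concentration of $u$ at zero give the matching lower bound.

Define $Z_L=(u,\mathbf T^{L+1}u)$ and $u_1=\mathbf T^ku$. The function $(\mathbf T-1)u$ is supported on $\Gamma_1$. Every profile contributing to $(\mathbf T-1)u_1$ therefore has a layer on $\Gamma_1$, with at least $k$ steps on each side. Hence
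$$
\|(\mathbf T-1)u_1\|\le e^{-\beta N(2d_c-3\eta)} .
$$

The reduced resolvent is bounded, so the component of $u_1$ complementary to the leading eigenvector obeys the same bound, up to a constant. By symmetry of $\mathbf T$, the error in the Rayleigh quotient is quadratic in that component. Thus
$$
\frac{\Lambda_N}{\Lambda_0}=\frac{Z_L}{Z_{L-1}}+O\left(e^{-\beta N(\Delta+\eta)}\right),\tag{24}
$$
while $Z_L$ and $Z_{L-1}$ are both $1+O(e^{-cN})$. The length $L$ is independent of $N$.

**Deformation of the block.** In $Z_L$, fix the two real end layers. The other $L$ layers are integrated over a graph $x+iy^0(x)$, where $x$ ranges over the window and $y^0\ge0$. We replace this graph by
$$
y^1(x)=\sqrt3\,(t-t_*)_+\,\nu ,
$$
with $y^1=0$ when the core is empty. On the new graph, $F_2=Q(t)$.

The two graphs are joined by the Lipschitz homotopy
$$
y_j=\left[(y_j^0)^2\cos^2\vartheta+(y_j^1)^2\sin^2\vartheta\right]^{1/2},\qquad0\le\vartheta\le\pi/2 .
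$$
For $y\ge0$, the function $F_2$ is concave in the variables $y_j^2$. It is affine in them except for the terms $Jy_jy_{j+1}$, which are concave.

On the boundary of the integration box, both graphs satisfy $F_2\ge c\delta^3$. By concavity, so does the whole homotopy. The integrand is holomorphic, so Stokes' theorem and Eq. (23) show that the two integrals differ by $O(e^{-2\beta N\Delta})$.

For a core with $n$ layers, integrate first at fixed $(\bar x,\nu)$. The volume element is $\tau^{n-1}d\tau\,d\nu\,d\bar x$. The variable $\tau$ runs along the real axis to $t_*$ and then leaves it at the angle $\pi/3$. The real portion contributes nothing to ${\rm Im}Z_L$.

By Eq. (21), the complex portion is dominated by the nondegenerate stationary point $t_*$. It contributes $i$ times half a Gaussian integral, with relative error $O(N^{-1/2})$. This is uniform over ridge points with $F\le2\Delta$, and the others are negligible. Therefore
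$$
{\rm Im}Z_L=[1+o(1)]\,\mathcal R_L+O\left(e^{-\beta N(\Delta+\eta)}\right),\tag{25}
$$
where
$$
\mathcal R_L=\sum_{\rm cores}\int d\bar x\,d\nu\;t_*^{\,n-1}\left(\frac\pi{2\beta N|\chi''(t_*)|}\right)^{1/2}\mathcal W(\bar x+t_*\nu).
$$
Here $\mathcal W>0$ is the integrand of $Z_L$ on real configurations, and $d\bar x$ includes the end layers.

**The exponent.** Since $u=\mathbf T_0u$, the difference $\mathcal R_L-\mathcal R_{L-1}$ is the part of $\mathcal R_L$ whose core contains layer $L$. By translation, the part whose core ends at any other specified layer is no larger. Hence $\mathcal R_L\le L(\mathcal R_L-\mathcal R_{L-1})$, and the relative errors in Eq. (25) remain small after subtraction.

The difference is a positive integral of fixed dimension. Its end weights $u$ supply the minimal costs of the two infinite tails, and it includes a translate of every critical droplet. By Laplace's principle it equals $e^{-\beta N[\Delta+o(1)]}$. Equations (24) and (25) now give
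$$
{\rm Im}\tilde f_N=-\frac{\mathcal R_L-\mathcal R_{L-1}}{\beta N}\,[1+o(1)]<0\tag{26}
$$
and
$$
\boxed{\;\lim_{N\to\infty}\frac{-1}{\beta N}\ln|{\rm Im}\tilde f_N|=\Delta\;}\tag{27}
$$
No assumption about the uniqueness, nondegeneracy, or independence of droplets has been used.

### C. Prefactor and barrier

Suppose in addition that every critical droplet has an invertible Hessian. There are then finitely many up to translation. Shifting $x_c$ slightly if necessary, we may assume that no droplet has a layer exactly at $x_c$.

In Eq. (26), use $u=\mathbf T_0^nu$ to append $n=\lceil\ln^2N\rceil$ real layers at each end. Divide by $(u,\mathbf T_0^{L+2n+1}u)=1$, written as an integral over a chain of the same length.

Configurations outside small neighborhoods of the minima are suppressed by $e^{-cN+O(\ln^3N)}$. Inside those neighborhoods the restricted action is uniformly convex, with bounded third derivatives. The dimension is $O(\ln^2N)$, so Gaussian integration has relative error $o(1)$. The droplets decay exponentially, and the end factors cancel between numerator and denominator.

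At a droplet, the tangent space of the ridge is orthogonal to $\nu$ with respect to $F''$. The ridge determinant and $\chi''(t_*)$ therefore combine into the full determinant. Including the amplitude in Eq. (4), we obtain
$$
|{\rm Im}\tilde f_N|\sim\frac{e^{-\beta N\Delta}}{2\beta N}\sum_x\left|\det\left(F''[0]^{-1}F''[x]\right)\right|^{-1/2}\prod_j\left[\frac{1-m^2}{1-(m+x_j)^2}\right]^{1/2}.\tag{28}
$$
The sum runs over critical droplets modulo translation.

The power of $N$ is $-1$, whereas the continuum formula of Ref. [9] has $-1/2$. The difference arises because a nondegenerate lattice droplet has no translational zero mode. This Peierls-Nabarro effect is also discussed for lattice bounces in Ref. [24].

We finally compute the first correction to $\Delta_0$. Expanding $U$ about the exact minimum, and the lattice difference in derivatives, gives the perturbation
$$
\delta F=\int dj\left[B\left(r^2x^2-rx^3+\tfrac14x^4\right)-\tfrac1{24}J(x'')^2\right].
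$$
To first order it may be evaluated on the continuum droplet. For an upper bound on $\Delta$, use the ray through that droplet, sampled on the lattice.

For the lower bound, use the ray through the band-limited interpolation of a lattice droplet as a trial path in the continuum problem. A lattice droplet is positive by the maximum principle, and $U'''<0$ makes it the highest point on its ray. The Euler-Lagrange equation bounds all Sobolev norms of the rescaled interpolations. These form a minimizing sequence and converge, after translation, to the continuum droplet. The two bounds therefore agree to first order.

The integrals of ${\rm sech}^4$, ${\rm sech}^6$, and ${\rm sech}^8$ over the real line are $4/3$, $16/15$, and $32/35$. They give $\delta F=\frac{24}7Br^4\xi-Jr^2/7\xi^3$, so
$$
\Delta=\Delta_0\left[1+\frac5{14}\left(\frac BA-\frac A{6J}\right)\sqrt{\frac\mu A}+o(\mu^{1/2})\right].\tag{29}
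$$

GRN predicted the form of the first term in parentheses. After dividing it out of their data, they found a residual variation of about 15% over $0.1\le T/T_c\le0.8$. The lattice term accounts for this. For their couplings, $J=1/2$ and $J'=0$, it multiplies the predicted term by
$$
1-\frac{1-T/T_c}{4-3T/T_c},
$$
which rises from $0.757$ to $0.875$ over that interval.

## VI. DISCUSSION

We have shown that one eigenvalue of a contour transfer operator continues the free energy of the Q1DI model from the equilibrium phase, through the metastable region, and past the spinodal. It has the exponent $-6/5$ that was sought but not observed in Ref. [9]. Its scaling function joins the droplet and mean-field formulas smoothly and has a nonzero imaginary part at the spinodal. The exponential law supported numerically in Ref. [9] holds as a theorem for this eigenvalue near the spinodal, with the exact lattice barrier.

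The results have three limitations.

- Equation (27) is proved in an $N$-independent interval adjoining $H_s$, rather than in the whole metastable region.
- Equations (18) and (27) concern fixed $\zeta$ and fixed $\mu$, respectively. We have not proved one formula for the imaginary part that is uniform between these limits.
- Equation (28) requires the stated nondegeneracy, although Eqs. (26) and (27) do not.

We have not determined the asymptotics of the original CTM quantity $f_\alpha$. The following estimate is heuristic. By its definition, ${\rm Im}f_\alpha$ is $\pi/\beta N$ times the signed constrained probability carried by the negative entries of the constrained matrix. At the spinodal, the eigenvector should resemble a standing wave of Eq. (14), with density decaying as $x^{-3/2}$. Negative entries should become common where $\beta N|f-f(m_s)|$ is of order one, at $x\sim N^{1/15}$. The weight beyond that point is of order $N^{-1/30}$, which suggests $|{\rm Im}f_\alpha|\sim N^{-31/30}$.

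This conjectured exponent is close to the high-temperature value reported by GRN. If it is correct, their discrepancy will persist at all interaction ranges. Proving it, and relating Eq. (26) to the decay rate of a specified spin dynamics, remain open problems.
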